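# A Stanley–Wilf classification for ascent sequences and inversion sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pattern $p$ we determine, up to an exponential factor, the number $A_p(n)$ of $p$-avoiding ascent sequences of length $n$. The answer depends only on an explicit rank $m\in\{0,1,2,\dots,\infty\}$ of $p$. The growth is at most exponential exactly when $m=0$, and it is factorial when $m=\infty$. In between lies an infinite hierarchy governed by iterated logarithms. For $2\le m<\infty$,
$$(A_p(n)/n!)^{1/n}\sim \frac1{2(\log\cdots\log n)^2}\qquad(m\text{ logarithms}).$$
We also find the sharp constants for $000$, $100$ and $110$. This proves the growth constant $8/(3\pi^2)$ conjectured for $000$ by Conway, Conway, Elvey Price and Guttmann, and disproves their conjectures for the other two patterns. A parallel classification holds for inversion sequences.

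## 1. Introduction

A *word* is a finite sequence of nonnegative integers. An *ascent* of a word $x$ is an index $i$ with $x_i<x_{i+1}$, and $\operatorname{asc}(x)$ is the number of ascents. The word $x$ is an *ascent sequence* if $x_1=0$ and $x_{i+1}\le 1+\operatorname{asc}(x_1\cdots x_i)$ for all $i$. It is an *inversion sequence* if $x_i<i$ for all $i$. Every ascent sequence is an inversion sequence.

A word *contains* a pattern $p$ if it has a subsequence order-isomorphic to $p$, with equalities preserved. Otherwise it *avoids* $p$. Let $A_p(n)$ and $I_p(n)$ count the $p$-avoiding ascent sequences and inversion sequences of length $n$.

### Previous results

There are $n!\,(6/\pi^2+o(1))^n$ ascent sequences of length $n$ [1, 15]. Duncan and Steingrímsson [4] began the study of $A_p(n)$. They asked whether the Marcus–Tardos theorem [10] extends to this setting, that is, whether $A_p(n)\le C^n$. Their enumerative conjectures for particular short patterns were proved in [8, 11, 14].

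If $p$ has no repeated letter, the exponential bound follows from [6, 10]. Conway, Conway, Elvey Price and Guttmann [2] showed that it fails for $000$, $100$ and $110$. From series analysis they conjectured that $(A_{000}(n)/n!)^{1/n}\to 8/(3\pi^2)$, and that $A_{100}(n)$ and $A_{110}(n)$ grow like $(3n/4)!\,\mu^n$. Other short patterns, such as $0120$ and $0121$, remain unenumerated [7].

Pattern avoidance in inversion sequences was introduced in [3, 9]. Testart [13] gave sufficient conditions for exponential growth and for superexponential growth. To my knowledge, the order of growth for a general pattern was not known in either family.

### New results

The *sum* $u\oplus v$ is $u$ followed by $v$, with $\max(u)+1$ added to each letter of $v$. A word is *injective* if it has no repeated letter. It is *$d$-fold* if it is a concatenation of $d$ injective words, some of which may be empty.

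**Definition.** The *rank* of $p$ is the least $m\ge0$ such that $p$ is contained in a word
$$0101\oplus D_1\oplus\cdots\oplus D_m\oplus\sigma$$
with each $D_j$ 2-fold and $\sigma$ injective. The rank is $\infty$ if there is no such $m$.

The rank can be read off from the sum-indecomposable components of $p$. It is infinite if some component is not 2-fold. Otherwise it is the number of components with a repeated letter, reduced by one if the prefix of $p$ ending with the first such component is contained in $0101$. For example:

- $101$, $0021$ and $1012$ have rank $0$.
- $100$, $110$, $0120$ and $0121$ have rank $1$.
- $0011\cdots mm$ has rank $m$.
- $000$ and $1100$ have rank $\infty$.

Logarithms are natural. Put $L_1=\log n$ and $L_{j+1}=\log L_j$.

**Theorem 1.** *Let $p$ have rank $m$. If $m=0$, then $A_p(n)\le C^n$ for some $C$. Otherwise*
$$
\left(\frac{A_p(n)}{n!}\right)^{1/n}=
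\begin{cases}
\Theta(1/L_1^{2}) & \text{if } m=1,\\
(\tfrac12+o(1))/L_m^{2} & \text{if } 2\le m<\infty,\\
\Theta(1) & \text{if } m=\infty.
\end{cases}
$$

So the Marcus–Tardos theorem holds for $p$ exactly when $p$ is contained in some $0101\oplus\sigma$ with $\sigma$ injective. Every other pattern has $A_p(n)=n^{n-o(n)}$.

The next two theorems give sharp constants for all superexponential patterns of length three.

**Theorem 2.** *For $p=100$ and $p=110$, we have $(A_p(n)/n!)^{1/n}\sim 2/(\log n)^2$.*

**Theorem 3.** *Let $b\ge2$, and let $p$ be a $(b+1)$-fold pattern in which some letter occurs $b+1$ times. Then $(A_p(n)/n!)^{1/n}\to1/\tau_b$, where*
$$\tau_b=\int_0^\infty\frac{\log E(u)}{E(u)-1}\,du,\qquad E(u)=\sum_{i=0}^b\frac{u^i}{i!}.$$
*In particular, $(A_{000}(n)/n!)^{1/n}\to 8/(3\pi^2)$.*

Define the *inversion rank* in the same way as the rank, with $00$ in place of $0101$.

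**Theorem 4.** *Let $p$ have inversion rank $m$. If $m=0$, then $I_p(n)\le C^n$ for some $C$. Otherwise*
$$
\left(\frac{I_p(n)}{n!}\right)^{1/n}=
\begin{cases}
\Theta(1/L_1) & \text{if } m=1,\\
(1+o(1))/L_m & \text{if } 2\le m<\infty,\\
\Theta(1) & \text{if } m=\infty.
\end{cases}
$$

The distinction between exponential and superexponential growth in Theorem 4 overlaps with [13]. Our contribution there is the order of growth.

**Corollary 5.** *If $p$ has finite positive rank, then $A_p(n)$ is not P-recursive. If $p$ has finite positive inversion rank, then $I_p(n)$ is not P-recursive.*

### Where the iterated logarithms come from

An ascent sequence has a wide choice of new letters only after it has repeated many old ones. Repeats made in a rigid way each cost about $\log n$ in the logarithm of the count, so about $n/\log n$ of them are affordable. Once they are in place, one can write a random injective word followed by a rearrangement of it. This costs only about $\log\log n$ per repeat, so about $n/\log\log n$ repeats become affordable. The process can be iterated, but each round creates one more summand $D_j$. Our main task is to show that no cheaper strategy exists.

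## 2. Preliminaries and rank zero

An *arrangement* of a set is a word using each element exactly once. Call a tuple $(\pi_1,\dots,\pi_d)$ of arrangements of an $N$-set *$k$-rich* if the following holds. For every tuple $(\sigma_1,\dots,\sigma_d)$ of arrangements of $\{0,\dots,k-1\}$, there is a single $k$-subset on which each $\pi_i$ restricts to a copy of $\sigma_i$.

We use four published results.

- **(F1)** [6, 10] For each nonempty injective $\sigma$ there is $C$ such that at most $C^n$ zero-one $n\times n$ matrices avoid the permutation matrix of $\sigma$. Hence at most $C^n$ words of length at most $n$ on $\{0,\dots,n-1\}$ avoid $\sigma$.
- **(F2)** [4, Lemma 2.4 and Theorem 2.5] At most $4^n$ ascent sequences of length $n$ avoid $0101$. In each of them, the first occurrences of the letters read $0,1,2,\dots$ from left to right.
- **(F3)** [5, Theorem 3.4, applied to inverse permutations] For fixed $k,d\ge2$ there is $C$ such that at most $C^NN^{(d-1/d)N}$ of the $d$-tuples of arrangements of an $N$-set fail to be $k$-rich.
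- **(F4)** [12] The number of ascents of a uniformly random permutation of length $N$ is distributed as $\lfloor S_N\rfloor$, where $S_N$ is a sum of $N$ independent uniform $[0,1]$ variables.

Estimates are for $n\to\infty$, and constants may depend on $p$. We often use $n!=(n/e)^ne^{o(n)}$.

Put $\varphi(y)=y\log(en/y)$ and $\varphi(0)=0$. On $[0,n]$ this function is increasing and satisfies $y\le\varphi(y)\le n$. Also $\varphi(y)=o(n)$ when $y=o(n)$. The set $[n]=\{1,\dots,n\}$ has at most $e^{\varphi(y)}$ subsets of size at most $y$.

A *repeat* is a position whose letter has occurred earlier. Let $\operatorname{rep}(i)$ be the number of repeats in $x_1\cdots x_i$. Let $\operatorname{nas}(i)=i-1-\operatorname{asc}(x_1\cdots x_i)$ be the number of its non-ascents. Both are $0$ for $i=0$.

In an ascent sequence, each new maximum after the first letter is reached by an ascent. Hence
$$\max(x_1\cdots x_i)\le\operatorname{asc}(x_1\cdots x_i),\qquad \operatorname{nas}(i)\le \operatorname{rep}(i).\tag{1}$$
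The second inequality follows from the first, since the prefix has $i-\operatorname{rep}(i)$ distinct letters.

**Proof of Theorem 1 for rank 0.** We may take $p=0101\oplus\sigma$ with $\sigma$ nonempty. By (F2), it suffices to count the avoiders $x$ that contain $0101$. Write $x=u\,v\,w$, where $u$ is the longest $0101$-avoiding prefix and $v$ is a single letter.

The letter $v$ completes a copy of $0101$. So the letters of $w$ greater than $v$ form a word avoiding $\sigma$.

The letter $v$ also occurs in $u$, so by (F2) $u$ has the subsequence $01\cdots v$. Hence the letters of $w$ that are at most $v$ form a word avoiding $01\oplus\sigma$.

There are at most $n4^n$ choices for $u$, at most $n$ for $v$, and at most $2^n$ ways to interleave the two parts of $w$. Applying (F1) to each part completes the proof. ∎

## 3. Lower bounds

The *credit* of an ascent sequence $x$ is $\operatorname{asc}(x)-\max(x)$. By (1) it is nonnegative. An *injective extension* of $x$ is an ascent sequence $xw$ in which $w$ is injective and all letters of $w$ exceed $\max(x)$.

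**Lemma 6.** *Let $x$ have credit at least $s\ge1$.*

*(i) The number of injective extensions $xw$ with $|w|=N$ is at least*
$$J(s,N)=\binom{s(s+1)/2}{N}\Big/\binom{N+s}{s}.$$

*(ii) For each such $w$ and each integer $h\ge1$, at least $N!\,h^{-N}$ rearrangements $w'$ of $w$ have at least $N-\lceil N/h\rceil$ ascents. For these, $xww'$ is an ascent sequence with credit at least $N-\lceil N/h\rceil$.*

*Proof.* (i) Fix nonnegative integers $\ell_s,\dots,\ell_1$ with sum $N$. Append increasing segments of these lengths, in this order.

Suppose the segments before segment $a$ have total length $i$. They have created at most $s-a$ non-ascents, so there are now at least $\max(x)+i+a$ ascents. At least $a$ unused letters above $\max(x)$ are therefore permitted. This gives at least $\binom a{\ell_a}$ choices for segment $a$.

By Vandermonde's identity, the sum of $\prod_a\binom a{\ell_a}$ over all $(\ell_a)$ is $\binom{s(s+1)/2}N$. The sum has at most $\binom{N+s}s$ terms. Take the largest.

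(ii) Require $w'$ to increase on each of $\lceil N/h\rceil$ fixed segments of length at most $h$. This leaves at least $N!\,h^{-N}$ choices. Letters already used are always permitted, and appending them does not change the maximum. ∎

Call the step $x\mapsto xww'$ a *doubling of size $N$*. It adds a 2-fold summand. The two *starters of credit $s$* are the ascent sequences
$$(01)^{s+1}\qquad\text{and}\qquad(01\cdots s)(01\cdots s).$$
Both have length $2s+2$.

**Lemma 7.** *Suppose $p$ has rank greater than $j$, and let $s\ge1$. For one of the two starters of credit $s$, every sequence obtained from it by $j$ doublings and an injective extension avoids $p$.*

*Proof.* Otherwise each starter gives a decomposition $p\cong q\oplus D_1\oplus\cdots\oplus D_j\oplus\sigma$, with $q$ contained in that starter, each $D_i$ 2-fold and $\sigma$ injective. Both words $q$ are prefixes of $p$, so the shorter one is contained in both starters. The first starter shows that it has at most two distinct letters. The second then shows that it is contained in $0101$. So $p$ has rank at most $j$, a contradiction. ∎

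If $n^{2/3}\le s=o(n)$ and $N\le n$, then $J(s,N)\ge e^{-o(n)}(s^2/2)^N/N!$. This has two consequences for such $s$.

First, suppose $K=o(n)$ and $K\log h=o(n)$. Then the number of doublings of size $K$ given by Lemma 6 is at least
$$n^{2K}(s/n)^{2K}e^{-o(n)}.\tag{2}$$
Second, if $N=n-o(n)$ and $s\sim\xi n$, then
$$J(s,N)\ge n^N(e\xi^2/2)^ne^{-o(n)}.\tag{3}$$

**Rank 1.** Take the starter given by Lemma 7 with $j=0$ and $s=\lfloor n/L_1\rfloor$, and extend it injectively to length $n$. By (3),
$$A_p(n)\ge n^{n-2s-2}\left(\frac e{2L_1^2}\right)^ne^{-o(n)}=n!\left(\frac{1/2-o(1)}{L_1^2}\right)^n.$$

**Rank $2\le m<\infty$.** Put $h=\lceil L_m\rceil$ and
$$K_j=\left\lfloor\frac n{L_{j+1}L_{j+2}}\right\rfloor\quad(0\le j\le m-2),\qquad K_{m-1}=\left\lfloor\frac n{L_m}\right\rfloor.$$
Let $s_j=K_j-\lceil K_j/h\rceil$, so $s_j\sim K_j$. Take the starter of credit $s_0$ that Lemma 7 provides for $m-1$ doublings. Perform doublings of sizes $K_1,\dots,K_{m-1}$, and then extend injectively to length $n$.

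Compare the count with $n^n$, which allows a factor $n$ for each position. The starter loses a factor $n^{2s_0+2}=e^{o(n)}$. The $j$th doubling starts with credit at least $s_{j-1}$, and $\log(n/s_{j-1})\sim L_{j+1}$. By (2), it loses $e^{o(n)}$ if $j<m-1$, and $e^{2n+o(n)}$ if $j=m-1$. Now (3) gives
$$A_p(n)\ge n^ne^{-2n}\left(\frac e{2L_m^2}\right)^ne^{-o(n)}=n!\left(\frac{1/2-o(1)}{L_m^2}\right)^n.$$

**Infinite rank.** Here we use doublings of geometrically increasing size.

**Lemma 8.** *There is an absolute constant $c_0>0$ with the following property. For each integer $s\ge16$ there is $\ell\le16s$ such that doublings of prescribed sizes, applied to either starter of credit $8$, produce at least $c_0^\ell\,\ell!$ sequences of length $\ell$ and credit at least $s$.*

*Proof.* Let $K^*$ be the power of two in $[2s,4s)$. Use $h=2$ and the sizes $K=32,64,\dots,K^*$. The doubling of size $K$ starts with credit at least $K/4$ and ends with credit at least $K/2$. It has at least
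$$J(K/4,K)\,K!\,2^{-K}\ge(K/128)^{2K}$$
outcomes. The total length is $\ell=4K^*-46$. The claim follows because $\sum_KK\log(K^*/K)=O(K^*)$. ∎

If $p$ has infinite rank, apply Lemma 8 with $s=\lfloor n/32\rfloor$ and the starter given by Lemma 7. Then extend injectively to length $n$. Since $J(s,n-\ell)\ge e^{-O(n)}(n-\ell)!$, we get $A_p(n)\ge e^{-O(n)}n!$. Trivially $A_p(n)\le n!$. This proves Theorem 1 for infinite rank.

## 4. The structure of avoiders

A *template* is a set $Z\subseteq[n]$, called its *domain*, with one instruction for each $i\in Z$. An instruction has the form "$x_i=v$" for a given letter $v$, or "$x_i=x_j$" for a given $j<i$. The *size* of the template is $|Z|$. At most $n^{n-|Z|}$ words in $\{0,\dots,n-1\}^n$ obey it.

We show that the repeats of an avoider are of two kinds. Those of the first kind can be recorded in a template drawn from a small family. Those of the second kind force all short 2-fold patterns to appear.

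Fix a pattern $p$ of length $k\ge3$, and put
$$\eta=\frac1{2k^2},\qquad\delta=\frac\eta{2k},\qquad W=\lceil n^{1-\delta}\rceil.$$
Divide the positions into *blocks* $(aW,(a+1)W]\cap[n]$. Divide the letters into *bands* $[aW,(a+1)W)$. There are $O(n^\delta)$ blocks and $O(n^\delta)$ bands.

Let $x\in\{0,\dots,n-1\}^n$. The *order* of a letter of $x$ is the number of blocks in which it occurs. Two letters of $x$ belong to the same *class* if they lie in the same band and occur in exactly the same blocks.

Consider a class of order $d$. The first occurrences of its letters within the $i$th of its blocks form an arrangement $\pi_i$ of the class. The positions of $\pi_1,\dots,\pi_d$ form the *trace* of the class. Call the class *active* if $2\le d<k$ and $(\pi_1,\dots,\pi_d)$ is $k$-rich. For an active class and any $f\le d$,
$$\pi_1\cdots\pi_f\ \text{ contains every $f$-fold word of length at most }k.\tag{4}$$
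To see this, relabel the word so that its letters lie in $\{0,\dots,k-1\}$, and extend each injective factor to an arrangement of that set.

**Lemma 9.** *There is $c\in(0,1)$ such that each $p$-avoiding $x\in\{0,\dots,n-1\}^n$ can be assigned a template that it obeys, with domain $Z(x)$, so that:*

*(i) uniformly in $z$, at most $n^{(1-c)z}e^{o(n)}$ different templates of size $z$ are assigned;*

*(ii) every repeat outside $Z(x)$ lies in the trace of an active class, and not in the first block of that class.*

*Proof.* Call a letter *rare* if its order is at least $k$, or if its class has fewer than $n^{1-\eta}$ letters.

If $k$ letters all occurred in the same $k$ blocks, then $x$ would contain every pattern of length $k$. So only $O(n^{k\delta})=O(n^{\eta/2})$ letters have order at least $k$. There are also only $O(n^{\eta/2})$ classes of order less than $k$. Hence there are $O(n^{1-\eta/2})$ rare letters.

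Call a class *poor* if its letters are not rare, its order is at least $2$, and it is not active. Let $Z(x)$ be the disjoint union of three sets:

- $Z_1$, the positions of rare letters;
- $Z_2$, the other positions whose letter has occurred earlier in the same block;
- $Z_3$, the traces of the poor classes.

On $Z_1\cup Z_3$ the instruction names the letter. On $Z_2$ it points to the previous occurrence.

A repeat outside $Z_1\cup Z_2$ lies in the trace of its class, beyond the first block. If it is also outside $Z_3$, that class is active. This proves (ii).

For (i), first choose the set of rare letters, in $e^{o(n)}$ ways. Each position of $Z_1\cup Z_2$ then has $O(n^{1-\delta})$ possible instructions. The binomial theorem gives $\binom ny\le n^{\delta y/2}\exp(n^{1-\delta/2})$. So if $|Z_1\cup Z_2|=y$, this part of the template has at most $n^{(1-\delta/3)y}e^{o(n)}$ possibilities.

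Next choose the list of sizes and orders of the poor classes. There are $n^{O(n^{\eta/2})}=e^{o(n)}$ such lists. For a poor class of size $N\ge n^{1-\eta}$ and order $d<k$, choose its letters, its $d$ sets of trace positions, and its $d$ arrangements. By (F3), the number of choices is at most
$$\binom nN^{d+1}C^NN^{(d-1/d)N}\le(e^kC)^N\,n^{(k\eta+d-1/k)N}\le n^{(1-1/(4k^2))\,dN}$$
for large $n$. The trace has $dN$ positions. Multiplying these bounds and summing over $y$ proves (i) with $c=\delta/3$. ∎

In particular,
$$\#\{x\text{ avoiding }p:\ |Z(x)|=z\}\le n^{n-cz}e^{o(n)}.\tag{5}$$

For finite rank, the repeats can build up in only a bounded number of stages.

**Lemma 10.** *Let $p=0101\oplus D_1\oplus\cdots\oplus D_m$, where $m\ge1$ and each $D_j$ is 2-fold. Let $x$ be a $p$-avoiding ascent sequence of length $n$. Let $t$ be the length of its longest $0101$-avoiding prefix, and put $z=\max(t,|Z(x)|)$. Then there are integers $T_0\le\cdots\le T_m=n$ with*
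$$T_0\le z+W,\qquad \operatorname{rep}(T_j)\le z+W+kT_{j-1}\quad(1\le j\le m).$$
*If $m\ge2$, they also satisfy $\operatorname{rep}(n)\le z+kT_{m-2}+T_{m-1}$.*

*Proof.* Let $T_0$ be the end of the block containing position $t+1$, or $T_0=n$ if $t=n$. Then $T_0\le z+W$.

Say that a class is *above $T$* if all its letters are at least $T$. For $j\ge1$, let $T_j$ be the earliest position at which the second block of an active class above $T_{j-1}$ ends. If there is no such class, put $T_j=n$.

Each $T_j$ is $n$ or a multiple of $W$. So a class containing one letter $v\ge T_j$ lies entirely above $T_j$.

Since $x_i<i$, a letter $v\ge T$ occurs only after position $T$, and it exceeds every letter of $x_1\cdots x_T$. Hence $T_j\ge T_{j-1}$. The same observation, with (4) and induction on $j$, shows that
$$T_j<n\quad\Longrightarrow\quad x_1\cdots x_{T_j}\text{ contains }0101\oplus D_1\oplus\cdots\oplus D_j.$$
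As $x$ avoids $p$, two facts follow.

(a) No active class lies above $T_{m-1}$. In particular, $T_m=n$.

(b) If $m\ge2$, every active class above $T_{m-2}$ has order $2$. Indeed, $D_{m-1}\oplus D_m$ is 3-fold, so by (4) an active class of larger order would complete a copy of $p$.

Now count the repeats in $[1,T_j]$, using Lemma 9(ii). At most $z$ of them lie in $Z(x)$. Each letter less than $T_{j-1}$ contributes fewer than $k$ others. By the definition of $T_j$, all remaining repeats lie in the block ending at $T_j$. This gives the bound on $\operatorname{rep}(T_j)$.

Finally, count all repeats outside $Z(x)$. Each letter less than $T_{m-2}$ has fewer than $k$. By (b), each letter in $[T_{m-2},T_{m-1})$ has at most one. By (a), larger letters have none. ∎

## 5. Upper bounds for finite rank

The next lemma measures the cost of having few repeats. It does not involve pattern avoidance.

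**Lemma 11.** *Let $n^{4/5}\le r'\le r\le n$ and $0\le T\le n$. Fix a template of size $z\le r'$. The number of ascent sequences of length $n$ that obey it and satisfy $\operatorname{rep}(T)\le r'$ and $\operatorname{rep}(n)\le r$ is at most*
$$n^{n-z}\left(\frac{r'}n\right)^{2T}\left(\frac{er^2}{2n^2}\right)^{n-T}\exp\bigl(O(\varphi(r)+\varphi(T))+o(n)\bigr),$$
*uniformly in the parameters.*

*Proof.* Specify the positions of the non-ascents. Also specify the positions and letters of the repeats outside the template. If there are $y$ such repeats, then by (1) this can be done in at most $e^{2\varphi(r)}n^y$ ways.

Call a position *free* if it is outside the template and is not a repeat. Suppose $F_1$ free positions lie in $[1,T]$ and $F_2$ lie in $(T,n]$. Then
$$F_1+F_2=n-z-y,\qquad T-2r'\le F_1\le T,\qquad n-T-2r\le F_2\le n-T.$$

Let $H=\lceil\sqrt n\rceil$. Cut the sequence at each non-ascent, after position $T$, and after each multiple of $H$. The pieces are increasing and have length at most $H$.

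A piece beginning just after position $i$ has all its letters at most $i-1-\operatorname{nas}(i)+H$. Exactly $\operatorname{rep}(i)-\operatorname{nas}(i)+H$ letters in this range are unused by $x_1\cdots x_i$. Given this prefix, the piece is determined by the set of letters in its free positions. So a piece with $f$ free positions has at most $\binom af$ possibilities, where
$$a=\lfloor r\rfloor-\operatorname{nas}(i)+H.$$
For pieces within $[1,T]$, we use $r'$ in place of $r$.

At cuts made at non-ascents, the values $\operatorname{nas}(i)$ are distinct integers in $[0,r]$. There are $O(\sqrt n)$ other cuts. So the numbers $a$ for the pieces after $T$ have sum at most
$$r^2/2+O(n^{3/2})=(1+o(1))\,r^2/2.$$
The same holds for the earlier pieces with $r'$ in place of $r$.

Use $\prod\binom af\le(\sum a)^{\sum f}/(\sum f)!$ on each of the two groups of pieces. The number of ways to fill the free positions is then at most
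$$e^{o(n)}\frac{(r'^2/2)^{F_1}}{F_1!}\,\frac{(r^2/2)^{F_2}}{F_2!}
\le n^{F_1+F_2}\left(\frac{r'}n\right)^{2F_1}\left(\frac{r^2}{2n^2}\right)^{F_2}e^{n+\varphi(T)+o(n)}.$$
Here we used $n^F/F!\le e^{\varphi(F)}$. Replacing the exponents $F_1,F_2$ on the two fractions by $T,n-T$ costs a factor $e^{O(\varphi(r))}$. Summing over $y$ finishes the proof. ∎

We will also use the identity
$$\max_{\xi>0}\ \frac{e\xi^2}2\,e^{-\Lambda\xi}=\frac2{e\Lambda^2}.\tag{6}$$

**Completion of the proof of Theorem 1.** Let $p$ have rank $1\le m<\infty$. The word $D_m\oplus\sigma$ is 2-fold, and enlarging $p$ can only increase $A_p(n)$. So we may assume that $p$ has the form in Lemma 10.

Give each avoider the parameters $z,T_0,\dots,T_m$ of that lemma. The avoider obeys a template of size $z$ from a family of at most $n^{(1-c)z}e^{o(n)}$ templates. This is either the template of Lemma 9 or the template listing its first $t$ letters, for which (F2) gives at most $4^t$ possibilities.

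*Step 1: discarding atypical sequences.* Put
$$\lambda=L_{m+1}^2,\qquad B_j=\lceil n\lambda/L_{j+1}\rceil\quad(0\le j<m).$$
For large $n$ we have $W\le B_0\le\cdots\le B_{m-1}=o(n)$. Call a set *negligible* if its size is at most $n^ne^{-\Omega(n\lambda)}$. The desired bound is $n^ne^{-O(nL_{m+1})}$, so negligible sets can be ignored.

By the template count, the avoiders with $z>B_0$ form a negligible set. So assume $z\le B_0$, which gives $T_0\le2B_0$.

Suppose $T_j>B_j$ for some $1\le j<m$, and take the least such $j$. Lemma 10 gives
$$\operatorname{rep}(B_j)\le r':=(2k+2)B_{j-1},$$
and $\log(n/r')\sim L_{j+1}$. Apply Lemma 11 with the empty template, $T=B_j$ and $r=n$. The number of such sequences is at most
$$n^n(r'/n)^{2B_j}e^{O(n)}=n^ne^{-(2+o(1))n\lambda},$$
which is negligible. So we may also assume $T_j\le B_j$ for $1\le j<m$.

*Step 2: the case $m=1$.* Fix $z\le B_0$ and put
$$\xi n=(k+1)(z+W),\qquad\Lambda=\frac{cL_1}{k+1}.$$
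Lemma 10 gives $\operatorname{rep}(n)\le\xi n=o(n)$. Also $n^{-cz}=e^{-\Lambda\xi n+o(n)}$.

Apply Lemma 11 to each template of size $z$, with $T=0$ and $r'=r=\xi n$. By (6), the total is at most
$$n^n\left(\frac{e\xi^2}2e^{-\Lambda\xi}\right)^ne^{o(n)}\le n!\left(\frac{2+o(1)}{\Lambda^2}\right)^n.\tag{7}$$
Summing over $z$ gives $(A_p(n)/n!)^{1/n}=O(1/L_1^2)$.

*Step 3: the case $m\ge2$.* Fix $T=T_{m-1}\le B_{m-1}$, and put
$$r'=(2k+2)B_{m-2},\qquad r=\xi n=T+r',\qquad\Lambda=2\log(n/r')\sim2L_m.$$
Lemma 10 gives $\operatorname{rep}(T)\le r'$ and $\operatorname{rep}(n)\le r=o(n)$. Since $\Lambda r'=o(n)$ and $T\le r$, we have
$$(r'/n)^{2T}=e^{-\Lambda\xi n+o(n)},\qquad(e\xi^2/2)^{-T}=e^{o(n)}.$$
So Lemma 11, with the empty template, again gives the bound (7). This time $2/\Lambda^2\sim1/(2L_m^2)$. Summing over $T$ gives an upper bound that matches Section 3. ∎

## 6. The patterns 100 and 110

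**Proof of Theorem 2.** *Upper bound.* Consider an avoider with exactly $z$ repeats.

If it avoids $100$, then each of the $z$ positions that is not the last occurrence of its letter has no larger letter before it. If it avoids $110$, then each of the $z$ repeats has no smaller letter after it. In both cases these $z$ positions carry a weakly increasing word. They define a template from a family of size at most $\binom nz\binom{n+z}z=e^{O(\varphi(z))}$.

Put $\xi n=\max(z,n^{4/5})$. Lemma 11, with $T=0$ and $r'=r=\xi n$, bounds the number of these avoiders by
$$n^n\left(\frac{e\xi^2}2e^{-L_1\xi}\right)^ne^{O(\varphi(\xi n))+o(n)}.$$
If $\xi\ge L_1^{-1/2}$, this is at most $n^ne^{-n\sqrt{L_1}+O(n)}$ and can be ignored. Otherwise $\varphi(\xi n)=o(n)$, and (6) gives the bound $n!\,((2+o(1))/L_1^2)^n$. Now sum over $z$.

*Lower bound.* Put $K=\lfloor n/L_1^2\rfloor$, $h=\lceil L_1\rceil$, $M=\lfloor2L_1\rfloor$ and $\iota=01\cdots(K-1)$. Begin with the second starter of credit $K$, and add $M$ summands. Each summand has the form $\iota\pi$ if $p=100$, and $\pi\iota$ if $p=110$. Here $\pi$ is any rearrangement of $\iota$ with at least $K-\lceil K/h\rceil$ ascents.

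Each summand may be appended because the credit is at least $K$. It raises the credit by at least $\operatorname{asc}(\pi)$, so the final credit is at least $(2-o(1))n/L_1$. Finish with an injective extension to length $n$. The starter and all summands avoid the sum-indecomposable pattern $p$, so the whole sequence avoids it.

The summands can be chosen in at least $(K!\,h^{-K})^M=n^{KM}e^{-o(n)}$ ways. By (3),
$$A_p(n)\ge n^{n-KM-2K-2}\left(\frac{2e}{L_1^2}\right)^ne^{-o(n)}=n!\left(\frac{2-o(1)}{L_1^2}\right)^n.\qquad∎$$

## 7. Factorial growth constants

This section proves Theorem 3. For $y\ge1$ and $u\ge0$, put
$$g(y)=\int_0^1y^s\,ds=\frac{y-1}{\log y},\qquad\theta(y)=\frac{yg'(y)}{g(y)},\qquad G(u)=g(E(u)).$$
Then $G$ is increasing, $G(0)=1$, and $\tau_b=\int_0^\infty du/G(u)$.

For a vector $\mu$ of nonnegative integers, write $|\mu|=\sum\mu_i$ and $\mu!=\prod\mu_i!$. The multinomial theorem gives
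$$\sum_{\mu\in\mathbb N^j,\ |\mu|\le b}\frac{\Delta^{|\mu|}}{\mu!}=E(j\Delta).\tag{8}$$

**Lemma 12.** *Fix $y\ge1$. Consider the words of length $N$ with given letter multiplicities $\mu$, and put $Q=(N!/\mu!)\,g(y)^Ny^{-a}$, where $a$ is a nonnegative integer.*

*(i) At most $Q$ of these words have at least $a$ ascents.*

*(ii) If all multiplicities are at most $b$ and $a=\theta(y)N+O(1)$, then at least $Qe^{-o(N)}$ of them have at least $a$ ascents.*

*Proof.* Distinguish and order the copies of each letter. Each word then corresponds to $\mu!$ permutations. Each of these has at least as many ascents as the word. The difference is at most the number of adjacent equal pairs in the word.

Since $\mathbb E\,y^{S_N}=g(y)^N$, part (i) follows from (F4) and Markov's inequality.

For (ii), let $f=\lceil N/\sqrt{\log N}\rceil$. At most $2^Nb^fN^{N-f}=N!\,e^{-\omega(N)}$ permutations give $f$ or more adjacent equal pairs. Cramér's large deviation theorem gives
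$$\mathbb P(S_N\ge a+f)=g(y)^Ny^{-a}e^{o(N)}.$$
Apply (F4) and discard the exceptional permutations. ∎

In both bounds below, we use $M$ consecutive segments of the sequence, numbered $M-1,\dots,0$ from left to right.

### Upper bound

Define the *excess* of a word to be $\sum_v(\mu_v-b)^+$, where $\mu_v$ is the multiplicity of the letter $v$.

Since $p$ is $(b+1)$-fold, (4) shows that an avoider has no active class of order greater than $b$. By Lemma 9(ii), each letter has at most $b-1$ repeats outside $Z(x)$. So the excess is at most $|Z(x)|$. By (5), all but $n!\,e^{-\omega(n)}$ avoiders have excess at most $n/\sqrt{L_1}$. We count the ascent sequences with this property.

Fix $\varepsilon\in(0,1)$, $\Delta>0$ and $M$. Put
$$E_\varepsilon(u)=\sum_{i\ge0}\varepsilon^{(i-b)^+}\frac{u^i}{i!},\qquad y_j=E_\varepsilon((j+1)\Delta),\qquad t_j=\frac\Delta{g(y_j)},\qquad t=\sum_{j=0}^{M-1}t_j.$$
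Cut $[n]$ into segments of lengths $n_j=nt_j/t+O(1)$. Fix the number $a_j$ of ascents inside each segment $j$. There are polynomially many choices for these numbers.

Starting from $0$, split the letters into consecutive *cohorts* $M-1,\dots,0$, where cohort $j$ has $a_j+1$ letters. By (1), no other letters occur, and cohort $j$ occurs only in segments $j,\dots,0$.

For each specification of the multiplicities in all segments, apply Lemma 12(i) with $y=y_j$ in segment $j$. Multiply the resulting bound by
$$\Delta^{-n}\prod_v\Delta^{\mu_v}=1\qquad\text{and by}\qquad\varepsilon^{\,\text{excess}-n/\sqrt{L_1}}\ge1.$$
Now sum over the multiplicities of each letter independently, dropping the constraints on segment lengths and excess. As in (8), each letter of cohort $j$ contributes a factor $y_j$. So the count is at most
$$e^{o(n)}\Delta^{-n}\prod_jn_j!\,g(y_j)^{n_j}\,y_j^{-a_j}\,y_j^{a_j+1}=e^{o(n)}\prod_j\frac{n_j!}{t_j^{n_j}}=e^{o(n)}\frac{n!}{t^n}.$$
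Let $\varepsilon\to0$, then $M\to\infty$, then $\Delta\to0$. Then $t\to\tau_b$, so $\limsup(A_p(n)/n!)^{1/n}\le1/\tau_b$.

### Lower bound

It suffices to construct ascent sequences in which no letter occurs more than $b$ times.

*Parameters.* Fix $\Delta>0$ and $M$. Put $U=M\Delta$ and $\psi=E'/E$, and now let $y_j=E(j\Delta)$. Set $\alpha_M=1$, and for $j=M-1,\dots,0$ define
$$\nu_j=\Delta\sum_{i=j+1}^M\alpha_i\,\psi(i\Delta),\qquad\alpha_j=\theta(y_j)\,\nu_j.$$
Let $\nu=\sum_j\nu_j$. These definitions give
$$\nu_{M-1}=\Delta\psi(U),\qquad\nu_{j-1}=\nu_j\bigl(1+\Delta\,(\log G)'(j\Delta)\bigr).$$
Hence, as $M\to\infty$ with $U$ fixed,
$$\nu\to\psi(U)G(U)\int_0^U\frac{du}{G(u)}.$$
Since $b\ge2$, we have $\psi(U)G(U)\sim E'(U)/\log E(U)\to\infty$ as $U\to\infty$. We may therefore choose $\Delta$ arbitrarily small and $\nu$ arbitrarily large at the same time.

*The prefix.* Apply Lemma 8 to the second starter. This gives at least $c_0^\ell\,\ell!$ prefixes of a common length $\ell\le16\lceil n/\nu\rceil$. Each has credit at least $n/\nu$ and uses no letter more than twice.

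Put $N=n-\ell$ and $\kappa=N/\nu-C_1$, where $C_1$ is a large constant. Let $a_i=\lfloor\kappa\alpha_i\rfloor$ for $0\le i\le M$. Just above the maximum of the prefix, place consecutive cohorts $M,\dots,1$, where cohort $i$ has $a_i$ letters. We will append $M$ segments to the prefix.

*Multiplicities.* Assign to each letter $v$ of cohort $i$ a vector $\mu^{(v)}\in\mathbb N^i$ with $|\mu^{(v)}|\le b$. It gives the multiplicities of $v$ in segments $i-1,\dots,0$. By (8),
$$P_i(\mu)=\frac{\Delta^{|\mu|}}{\mu!\,y_i}$$
is a probability distribution on these vectors. Each coordinate has mean $\Delta\psi(i\Delta)$.

In each cohort $i$, prescribe that each vector $\mu$ is used a fixed number $a_iP_i(\mu)+O(1)$ of times. All such assignments give the same segment lengths $n_j=\kappa\nu_j+O(1)$. If $C_1$ is large enough, their sum $N'$ satisfies $N-O(1)\le N'\le N$.

By Stirling's formula, these assignments have total probability $n^{-O(1)}$ under the product distribution. Therefore
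$$\sum_{\text{assignments}}\ \prod_v\frac1{\mu^{(v)}!}\ \ge\ n^{-O(1)}\,\Delta^{-N'}\prod_{i=1}^My_i^{a_i}.$$

*Ordering the segments.* Order segment $j$ so that it has at least $a_j$ ascents. The result is an ascent sequence. Indeed, the credit of the prefix makes cohort $M$ available, and the ascents in segment $j$ make cohort $j$ available to the later segments.

Since $a_j=\theta(y_j)n_j+O(1)$, Lemma 12(ii) applies. Using $y_0=1$ and $y_M\ge1$, we find that the number of continuations of each prefix is at least
$$e^{-o(n)}\prod_jn_j!\left(\frac{G(j\Delta)}\Delta\right)^{n_j}\ge e^{-o(n)}\frac{N'!}{(\tau_b+\Delta)^{N'}}.$$
The inequality follows from the multinomial theorem and $\sum_j\Delta/G(j\Delta)\le\tau_b+\Delta$.

Append $O(1)$ new maxima to reach length $n$. This gives
$$A_p(n)\ge n!\,(\tau_b+\Delta)^{-n}e^{-O(\varphi(\ell))-o(n)},$$
where the constant in the $O$ term does not depend on $M$ or $\Delta$. Since $\ell/n\le16/\nu+o(1)$, letting $\nu\to\infty$ and $\Delta\to0$ proves the lower bound.

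### The value of $\tau_2$

For $0<s\le1$, put
$$F(s)=\int_0^\infty\frac{\log\bigl(1+s(u+u^2/2)\bigr)}{u+u^2/2}\,du.$$
Then $F(0+)=0$ and $F(1)=\tau_2$. Writing $s=2\cos^2\beta$ and $v=u+1$, we get
$$F'(s)=\int_1^\infty\frac{dv}{\cos^2\beta\,(v^2+\tan^2\beta)}=\frac\beta{\sin\beta\cos\beta}.$$
Hence $\tau_2=\int_{\pi/4}^{\pi/2}4\beta\,d\beta=3\pi^2/8$. This completes the proof of Theorem 3. ∎

## 8. Inversion sequences and P-recursiveness

**Proof of Theorem 4.** *Infinite rank.* Since $0101$ is 2-fold, infinite inversion rank implies infinite rank. So this case follows from $A_p(n)\le I_p(n)\le n!$.

*Rank zero.* We may take $p=00\oplus\sigma$ with $\sigma$ nonempty. The longest $00$-avoiding prefix of an inversion sequence is $01\cdots(t-1)$ for some $t$. The next letter, if there is one, is some $v<t$. The later letters greater than $v$ avoid $\sigma$. The later letters at most $v$ avoid $0\oplus\sigma$. Now apply (F1) as in Section 2.

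*Lower bounds for $1\le m<\infty$.* Define the credit of $x$ to be $|x|-1-\max(x)$. Use the starters $0^{2s+2}$ and $(01\cdots s)(01\cdots s)$, which have credit at least $s$. A word contained in both is contained in $00$. So Lemma 7 holds for the inversion rank.

From credit at least $s$, there are at least $s^N$ injective extensions by $N$ letters. In a doubling of size $K$, all $K!$ rearrangements give credit at least $K$. So the bounds (2) and (3) become
$$n^{2K}(s/n)^Ke^{-o(n)}\qquad\text{and}\qquad n^N\xi^ne^{-o(n)}.$$
With the parameters of Section 3, we obtain $I_p(n)\ge n^ne^{-2n-o(n)}L_1^{-n}$ for $m=1$. For $m\ge2$ we obtain $I_p(n)\ge n^ne^{-n-o(n)}L_m^{-n}$.

*Upper bounds for $1\le m<\infty$.* Lemma 9 applies to all words. The only property of ascent sequences used in Lemma 10 was $x_i<i$. So that lemma holds for inversion sequences, with $00$ in place of $0101$. There is now just one possible prefix of each length $t$.

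A non-repeat at position $i+1$ has exactly $\operatorname{rep}(i)+1$ possible letters. Specify the repeats as in Lemma 11, and then fill the free positions one at a time. This gives that lemma with the bound
$$n^{n-z}(r'/n)^T(r/n)^{n-T}\exp\bigl(O(\varphi(r))+o(n)\bigr).$$
Step 1 of Section 5 is unchanged, except that the factor $2$ in the exponent becomes $1$. In Steps 2 and 3, the bound (7) becomes
$$n^n\bigl(\xi e^{-\Lambda\xi}\bigr)^ne^{o(n)}\le n!\left(\frac{1+o(1)}\Lambda\right)^n.$$
Here $\Lambda=cL_1/(k+1)$ for $m=1$, and $\Lambda=\log(n/r')\sim L_m$ for $m\ge2$. ∎

**Proof of Corollary 5.** Let $a_n$ be the counting sequence. By Theorem 1 or Theorem 4, $(a_n/n!)^{1/n}$ tends to $0$ and equals $n^{-o(1)}$. So $\sum a_nz^n/n!$ is an entire function of infinite order.

If $a_n$ were P-recursive, this function would satisfy a linear differential equation with polynomial coefficients. Gronwall's inequality, applied along rays outside a large disc, shows that an entire solution of such an equation has finite order. This is a contradiction. ∎

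## 9. Remaining questions

Theorem 1 gives the order of $A_p(n)^{1/n}$ for every pattern of length at least two, and its leading constant whenever $2\le m<\infty$. In ranks $1$ and $\infty$ we have found the constant only for the patterns of Theorems 2 and 3. We have not proved that a limiting constant exists for every pattern of rank $0$, $1$ or $\infty$. The classification for sets of several forbidden patterns also remains open.
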